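\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surjectivity of convolution operators on complete manifolds]{Surjectivity of convolution operators on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

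\thanks{{\em Math Subject Classification} 43A85, 58J50, 44A35, 30D15}

\begin{abstract}
Let $M$ be a complete noncompact Riemannian manifold and let $F$ be an even Paley--Wiener function. On harmonic $NA$ groups and their quotients, the operators $F(\sqrt{-\Delta})$ are the convolutions with radial compactly supported distributions. With no further assumption on $M$, we characterize the functions $F$ for which $F(\sqrt{-\Delta})$ is surjective on smooth functions. We deduce that Ehrenpreis' condition of slow decrease is the correct one if and only if $M$ has no bounded geodesic. On a negatively curved surface which has a bounded geodesic, the correct condition is the strictly stronger one of very slow decrease. We apply these results to averages over spheres.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

When does a convolution equation $f*\mu=g$ have a smooth solution for every smooth $g$, and how does the answer depend on the space on which the equation is posed? For radial $\mu$, the known answers are lower bounds on an entire function of one variable.

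For $R\geq0$, let $\PW_R$ be the space of even entire functions $F$ such that $|F(z)|\leq C(1+|z|)^me^{R|\im z|}$ for some $C$ and $m$, and let $\PW=\bigcup_R\PW_R$. We write $I(\lambda,\rho)=[\lambda-\rho,\lambda+\rho]$.

\begin{definition}\label{def:slow}
Let $\rho(\lambda)$ be a positive function. We say that $F\in\PW$ satisfies $S(\rho)$ if there is $N$ such that
\[
\sup_{I(\lambda,\rho(\lambda))}|F|\geq\lambda^{-N}\quad\text{for all large }\lambda .
\]
We call $F$ \emph{slowly decreasing} if it satisfies $S(\log\lambda)$, and \emph{very slowly decreasing} if it satisfies $S(1)$.
\end{definition}

Both notions go back to Ehrenpreis \cite{Ehr60}; see also \cite{Gru79}. The usual formulations, with complex discs in place of intervals, are equivalent by Lemma \ref{lem:windows}. For radial distributions, Ehrenpreis' theorem reads as follows.

\begin{theorem}[\cite{Ehr60}]
Let $\mu\in\cE'(\R^n)$ be radial, with Fourier transform $F(|\xi|)$, $F\in\PW$. Then $c_\mu:f\mapsto f*\mu$ is surjective on $\cE(\R^n)$ if and only if $F$ is slowly decreasing.
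\end{theorem}

Christensen, Gonzalez, Kakehi and Wang \cite{CGK17,GWK21} showed that slow decrease is also the criterion on symmetric spaces of noncompact type, with applications to mean value operators and to the wave equation \cite{CGKW24}. Papageorgiou \cite{Pap24} considered harmonic $NA$ groups. She proved that slow decrease is necessary there, and that it is sufficient on the subspace of $\mathfrak v$-radial functions, where a Paley--Wiener theorem was available. All these proofs use a Fourier transform attached to a transitive group. They leave open which property of the space is responsible for the criterion, and they do not apply to a space as simple as a hyperbolic surface with cusps.

We treat the problem without any symmetry. \emph{Throughout, $M$ is a connected, complete, noncompact smooth Riemannian manifold} of dimension $n$, with Laplace--Beltrami operator $\Delta$, and $P=\sqrt{-\Delta}$. For $F\in\PW$, the operator $F(P)$ acts on $\cE(M)$, by finite speed of propagation. On $\R^n$, on rank one symmetric spaces and on harmonic $NA$ groups, these are precisely the radial convolution operators.

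For a compact set $K\subset M$, define
\[
\ell_K(\lambda,\rho)=\inf\big\{\|w\|_{L^2(M\setminus K)}:\ \|w\|_{L^2(M)}=1,\ w=\one_{I(\lambda,\rho)}(P)w\big\},
\]
with $\ell_K(\lambda,\rho)=1$ if there is no such $w$. This measures how much of a function with spectrum in $I(\lambda,\rho)$ must lie outside $K$. It depends only on the geometry, and it is nonincreasing in $\rho$. Our main result says that $F$ may be small only on intervals where this quantity is not.

\begin{theorem}\label{thm:main}
Let $F\in\PW$. Then $F(P):\cE(M)\to\cE(M)$ is surjective if and only if for every compact $K\subset M$ there is $N\geq1$ such that
\begin{equation}\label{eq:main}
\sup_{I(\lambda,\rho)}|F|+\ell_K(\lambda,\rho)\geq\lambda^{-N}\qquad\text{for all }\lambda\geq N,\ 0\leq\rho\leq\lambda .
\end{equation}
\end{theorem}

The size of $\ell_K$ is governed by the geodesic flow. We call $M$ \emph{trapping} if some unit speed geodesic $\gamma:\R\to M$ has bounded image, and \emph{nontrapping} otherwise.

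\begin{theorem}\label{thm:dyn}
Let $F\in\PW$.
\begin{itemize}
\item[(a)] If $M$ is nontrapping, then $F(P)$ is surjective on $\cE(M)$ if and only if $F$ is slowly decreasing.
\item[(b)] If $M$ is trapping and $F(P)$ is surjective on $\cE(M)$, then $F$ is very slowly decreasing.
\item[(c)] If $M$ is a trapping surface of negative curvature, then $F(P)$ is surjective on $\cE(M)$ if and only if $F$ is very slowly decreasing.
\end{itemize}
Consequently, slow decrease characterizes surjectivity on $M$ if and only if $M$ is nontrapping.
\end{theorem}

No assumption is made on the geometry at infinity. In (c), the curvature need not be pinched and the topology may be infinite.

\begin{corollary}\label{cor:NA}
Let $X$ be a harmonic $NA$ group or a real hyperbolic space, and let $\mu\in\cE'(X)$ be radial, with spherical transform $\widetilde\mu$.
\begin{itemize}
\item[(a)] The operator $c_\mu$ is surjective on the whole space $\cE(X)$ if and only if $\widetilde\mu$ is slowly decreasing. This criterion is valid on a noncompact quotient manifold $\Gamma\backslash X$ exactly when the quotient is nontrapping.
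\item[(b)] Let $M=\Gamma\backslash\mathbb H^2$ be a noncompact hyperbolic surface, where $\Gamma$ is neither trivial nor generated by one parabolic element. Then $c_\mu$ is surjective on $\cE(M)$ if and only if $\widetilde\mu$ is very slowly decreasing.
\end{itemize}
\end{corollary}

In the proof of Theorem \ref{thm:main}, we divide by $F$ inside the functional calculus, so no Fourier transform on $M$ is needed. We group the zeros of $F$ according to the components of a set $\{|F|<\lambda^{-q}\}$ and solve a $\bar\partial$-equation, as in the interpolation theory of Berenstein and Taylor \cite{BT79}. This writes a spectral cutoff to one component as a multiple of $F(P)$ plus an operator of finite propagation. Applied to a distribution supported in a given compact set, the latter operator contributes nothing outside a fixed larger compact set, and this is how $\ell_K$ enters.

The role of the nontrapping condition in solvability is classical for operators of real principal type \cite{DH72}, whereas here the zeros of $F$ may have unbounded multiplicities. Part (c) of Theorem \ref{thm:dyn} relies on a theorem of Dyatlov, Jin and Nonnenmacher \cite{DJN22}, and through it on the fractal uncertainty principle \cite{BD18}. The other parts do not. Our results concern functions of the Laplacian alone, so they do not contain the higher rank results of \cite{CGK17,GWK21}.

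Section \ref{sec:prelim} collects the background. In Section \ref{sec:PW} we prove a support theorem valid on every $M$ and reduce surjectivity to an a priori estimate. Sections \ref{sec:suff} and \ref{sec:nec} contain the sufficiency and the necessity parts of the theorems. In Section \ref{sec:mean} we show that the average over spheres of radius $t$ is surjective for all $t$ on every noncompact hyperbolic surface, and for all $t$ outside a set of Hausdorff dimension zero on every noncompact $\Gamma\backslash X$.

As usual, $\cE$, $\cD$ and $\cE'$ denote smooth functions, test functions and compactly supported distributions, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing. We write $\|\cdot\|$ and $\|\cdot\|_U$ for the norms of $L^2(M)$ and $L^2(U)$, $K_r$ for the closed $r$-neighborhood of $K$, and $D(z,r)$ for a closed disc in $\C$. For a function $G$ on $\C$ we put $G^\sharp(z)=G(z)+G(-z)$. Constants implied by $\lesssim$ and $\asymp$ never depend on $\lambda$, and $O(\lambda^{-\infty})$ means $O(\lambda^{-q})$ for every $q$.

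\section{Preliminaries}\label{sec:prelim}

\subsection{Functions of the Laplacian}
We refer to \cite{Che73,CGT82} for the following facts. All powers of $\Delta$ are essentially self-adjoint on $\cD(M)$. Let $H^s$ be the Sobolev scale with norms $\|u\|_{(s)}=\|(1+P)^su\|$. Polynomially bounded Borel functions of $P$ act on $\bigcup_sH^s$. We say that $w$ has \emph{spectrum in} $I$ if $w=\one_I(P)w$. By elliptic regularity, $\|\cdot\|_{(s)}$ is equivalent to the usual Sobolev norm on distributions supported in a fixed compact set. Hence a subset of $\cE'(M)$ is bounded if and only if its elements are supported in one compact set and it is bounded in some $H^{s}$.

If $F\in\PW_R$, then $F(z)=\int\cos(tz)\,d\nu(t)$ for an even distribution $\nu$ supported in $[-R,R]$, and $F(P)=\int\cos(tP)\,d\nu(t)$. Since waves travel at unit speed,
\begin{equation}\label{eq:speed}
\supp F(P)u\subset(\supp u)_R .
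\end{equation}
Thus $F(P)$ preserves $\cD(M)$ and $\cE'(M)$ and extends continuously to $\cE(M)$. The transpose of $F(P)$ on $\cE(M)$ is $F(P)$ on $\cE'(M)$. To regularize while keeping supports compact, we use
\begin{equation}\label{eq:a}
a(z)=\frac{z-\sin z}{z^3}\in\PW_1,\qquad a(s)\asymp(1+s)^{-2}\quad\text{for }s\geq0 .
\end{equation}

\subsection{Entire functions}
We need three classical theorems; see \cite[Chapter I]{Lev80} for (E1) and (E3), and \cite[\S7.2]{Boa54} for (E2).
\begin{itemize}
\item[(E1)] If the quotient of two entire functions of exponential type is entire, then it is of exponential type.
\item[(E2)] (Ahlfors--Heins) If $0\neq F\in\PW$, there is $c\geq0$ such that $r^{-1}\log|F(re^{i\vartheta})|\to c\,|\sin\vartheta|$ as $r\to\infty$, for almost every $\vartheta$.
\item[(E3)] (Minimum modulus) For every $\eta>0$ there is $H>0$ such that, if $f$ is entire, $f(0)=1$ and $r>0$, then $|f|\geq(\max_{D(0,2er)}|f|)^{-H}$ on $D(0,r)$, outside a family of discs whose radii add up to at most $\eta r$.
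\end{itemize}

\begin{lemma}\label{lem:small}
For every $A\geq1$ there is $\theta\in(0,1)$ with the following property. If $f$ is entire, $r>0$, and $Y\subset D(z_0,r)$ is connected with $\diam Y\geq r/A$, then
\[
\max_{D(z_0,r)}|f|\leq\Big(\sup_Y|f|\Big)^\theta\Big(\max_{D(z_0,12r)}|f|\Big)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Let $z_1\in D(z_0,r)$ with $f(z_1)\neq0$. Apply (E3) to $f(z_1+\cdot)/f(z_1)$, with radius $2r$ and $\eta=1/(5A)$. The diameters of the exceptional discs add up to less than $\diam Y$. Projecting on a suitable line, we see that these discs cannot cover the connected set $Y\subset D(z_1,2r)$. Since $D(z_1,4er)\subset D(z_0,12r)$, we obtain $|f(z_1)|^{1+H}\leq\sup_Y|f|\cdot\max_{D(z_0,12r)}|f|^H$.
\end{proof}

\begin{lemma}\label{lem:windows}
Let $F\in\PW$ and $m_\lambda(r)=\max_{D(\lambda,r)}|F|$.
\begin{itemize}
\item[(i)] Let $0<\rho(\lambda)\leq\log\lambda$ and $A\geq1$. If $m_\lambda(A\rho(\lambda))\geq\lambda^{-N}$ for some $N$ and all large $\lambda$, then $F$ satisfies $S(\rho)$. In particular, $S(\rho)$ and $S(A\rho)$ are equivalent.
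\item[(ii)] For every real $b<1$, $F$ satisfies $S((\log\lambda)^b)$ if and only if it is very slowly decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
We have $m_\lambda(12A\log\lambda)\leq\lambda^B$ for some $B$ and all large $\lambda$. So (i) follows from Lemma \ref{lem:small} with $Y=I(\lambda,\rho(\lambda))$. For $b_1<b_2<1$, the three circles theorem gives
\[
m_\lambda\big((\log\lambda)^{b_2}\big)\leq m_\lambda\big((\log\lambda)^{b_1}\big)^\alpha\,m_\lambda(\log\lambda)^{1-\alpha},\qquad\alpha=\frac{1-b_2}{1-b_1}.
\]
Together with (i), this shows that $S((\log\lambda)^{b_2})$ implies $S((\log\lambda)^{b_1})$. The converse is trivial.
\end{proof}

\subsection{Harmonic $NA$ groups and their quotients}
Let $X$ be a harmonic $NA$ group of homogeneous dimension $Q$; we count real hyperbolic spaces among these. It is simply connected with nonpositive curvature, hence nontrapping. Let $\varphi_\lambda$ be the spherical function with $-\Delta\varphi_\lambda=(\lambda^2+Q^2/4)\varphi_\lambda$. The spherical transform $\widetilde\mu(\lambda)=\langle\mu,\varphi_\lambda\rangle$ is a bijection from the radial elements of $\cE'(X)$ onto $\PW$; see \cite{ADY96} and \cite[Section 3]{Pap24}.

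\begin{proposition}\label{prop:NA}
Let $\mu\in\cE'(X)$ be radial and $F_\mu(z)=\widetilde\mu(\sqrt{z^2-Q^2/4})$. Then $F_\mu\in\PW$, and $F_\mu$ is slowly (respectively, very slowly) decreasing if and only if $\widetilde\mu$ is. If $\Gamma$ is a discrete group of isometries acting freely on $X$, then $c_\mu$ preserves $\Gamma$-invariant functions and acts on $\cE(\Gamma\backslash X)$ as $F_\mu(P)$.
\end{proposition}

\begin{proof}
The function $F_\mu$ is entire because $\widetilde\mu$ is even. It lies in $\PW$ because $|\im\sqrt{z^2-Q^2/4}|\leq|\im z|+Q/2$. The change of variable moves large positive numbers by $o(1)$, so the second claim follows from Lemma \ref{lem:windows}(i).

By uniqueness for the wave equation, $F_\mu(P)$ multiplies every solution $h\in\cE(X)$ of $-\Delta h=(\lambda^2+Q^2/4)h$ by $\widetilde\mu(\lambda)$. The Helgason--Fourier transform $\widetilde f$ of $f\in\cD(X)$ is obtained by pairing $f$ with such solutions, so the transform of $F_\mu(P)f$ is $\widetilde f\,\widetilde\mu$. This is also the transform of $f*\mu$, and the transform is injective \cite{ACD97}. Hence $c_\mu=F_\mu(P)$ on $\cD(X)$, and by continuity on $\cE(X)$. Finally, solutions of the wave equation on $\Gamma\backslash X$ lift to solutions on $X$.
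\end{proof}

\section{Paley--Wiener type results}\label{sec:PW}

This section relates supports to spectra. Its results take the place of a Paley--Wiener theorem on $M$.

\subsection{A support theorem}
For a nonempty compact $K$, let $\widehat K$ be the union of $K$ and the bounded components of $M\setminus K$. It is compact: it is closed, only finitely many components meet the compact set $\{d(\cdot,K)=1\}$, and the others lie in $K_1$.

\begin{proposition}\label{prop:support}
Let $0\neq F\in\PW$ and $u\in\cE'(M)$. If $F(P)u$ vanishes on an unbounded connected open set $\Omega$, then so does $u$. In particular, $F(P)$ is injective on $\cE'(M)$, and $\supp F(P)u\subset K$ implies $\supp u\subset\widehat K$.
\end{proposition}

For results of this kind on symmetric spaces, see \cite{VV09}. The function $H$ below is modeled on the Carleman transform of a mean periodic function.

\begin{proof}
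Let $F\in\PW_R$, $v=F(P)u$ and $L=(\supp u)_R$. Write $F(z)=f(z^2)$ with $f$ entire, and put
\[
G_\zeta(s)=\frac{f(s^2)-f(\zeta)}{s^2-\zeta},\qquad g_\zeta=G_\zeta(P)u,\qquad\zeta\in\C .
\]
Since $G_\zeta\in\PW_R$, we have $\supp g_\zeta\subset L$. Also $|G_{z^2}(s)|\leq Ce^{C|z|}(1+s)^m$ for $s\geq0$: this is clear if $|s^2-z^2|\geq1$, and follows from the maximum principle in $\zeta$ otherwise. So $z\mapsto g_{z^2}$ is entire of exponential type, with values in a fixed Sobolev space, and
\begin{equation}\label{eq:g}
(-\Delta-\zeta)g_\zeta=v-f(\zeta)u .
\end{equation}

Let $\zeta_0$ be a zero of $f$ of order $p$, and let $g^{(j)}$ be the $j$-th derivative of $g_\zeta$ at $\zeta_0$. By \eqref{eq:g}, on $\Omega$ we have $(-\Delta-\zeta_0)g^{(0)}=0$ and $(-\Delta-\zeta_0)g^{(j)}=jg^{(j-1)}$ for $1\leq j<p$. Each $g^{(j)}$ vanishes on the nonempty open set $\Omega\setminus L$. By induction and unique continuation for second order elliptic equations \cite{Aro57}, $g^{(j)}=0$ on $\Omega$ for $j<p$. Therefore, for $\phi\in\cD(\Omega)$, the even function
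\[
H(z)=\langle g_{z^2},\phi\rangle/F(z)
\]
is entire. It is of exponential type by (E1).

For $\im z>0$ we have $(P^2-z^2)^{-1}=iz^{-1}\int_0^\infty e^{itz}\cos(tP)\,dt$, so \eqref{eq:g} gives
\[
H(z)=\frac{i}{zF(z)}\int_0^\infty e^{itz}\langle\cos(tP)v,\phi\rangle\,dt-\frac iz\int_0^\infty e^{itz}\langle\cos(tP)u,\phi\rangle\,dt .
\]
Both pairings are bounded in $t$. The first vanishes on some interval $[0,d]$ with $d>0$, because $\supp v$ and $\supp\phi$ are disjoint. So the first integral is $O(e^{-d\im z}/\im z)$, and by (E2) $H$ tends to zero along almost every ray. Finitely many such rays divide $\C$ into sectors of opening less than $\pi$. The theorems of Phragm\'en--Lindel\"of and Liouville give $H=0$. Thus $g_\zeta=0$ on $\Omega$ for all $\zeta$, and \eqref{eq:g} shows that $u=0$ on $\Omega$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $0\neq F\in\PW$. Then $F(P)$ is surjective on $\cE(M)$ if and only if for every compact $K$ there are $N$ and $C$ such that every $u\in\cE'(M)$ with $\supp u\subset K$ and $F(P)u\in L^2$ belongs to $H^{-N}$ and satisfies
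\begin{equation}\label{eq:apriori}
\|u\|_{(-N)}\leq C\|F(P)u\| .
\end{equation}
\end{proposition}

\begin{proof}
A continuous linear map between Fr\'echet spaces is surjective if and only if preimages of bounded sets under its transpose are bounded \cite[Theorem 26.1]{MV97}. If $F\in\PW_R$ and $F(P)$ is surjective, we apply this to the unit ball of $L^2(K_R)$ and obtain \eqref{eq:apriori}.

Conversely, let $u\in\cE'(M)$ vary so that $F(P)u$ is supported in $K$ and bounded in $H^{-2k}$. By Proposition \ref{prop:support}, $\supp u\subset\widehat K$. By \eqref{eq:a}, $u_1=a(P)^ku$ is supported in $(\widehat K)_k$, and $F(P)u_1$ is bounded in $L^2$. Hence $u_1$ is bounded in some $H^{-N}$, and $u$ is bounded in $H^{-N-2k}$.
\end{proof}

\subsection{Concentrated functions with prescribed spectrum}
Let $\gamma$ be a unit speed geodesic. Choose coordinates $(x_1,x')$ near $\gamma(0)$ such that $x_1$ is the signed distance to a hypersurface orthogonal to $\gamma$, and $\gamma(t)=(t,0)$. Fix a nonzero test function $b$ with small support, and for large $\lambda$ let
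\begin{equation}\label{eq:beam}
u_\lambda=b_\lambda e^{i\lambda x_1},\qquad b_\lambda(x)=c_\lambda\,b(x_1,\lambda^{1/4}x'),
\end{equation}
where $c_\lambda$ is chosen so that $\|u_\lambda\|=1$. Since $|\nabla x_1|=1$,
\[
(\Delta+\lambda^2)u_\lambda=e^{i\lambda x_1}\big(2i\lambda\,\partial_1b_\lambda+i\lambda(\Delta x_1)b_\lambda+\Delta b_\lambda\big),
\]
which has norm $O(\lambda)$. Hence $\|(P-\lambda)u_\lambda\|\leq C_0$ for some $C_0\geq1$, and Chebyshev's inequality gives
\begin{equation}\label{eq:mass}
\|\one_{I(\lambda,2C_0)}(P)u_\lambda\|\geq1/2 .
\end{equation}

For $T\geq1$ and an integer $k\geq1$, put
\begin{equation}\label{eq:G}
G_{k,T}(z)=\sinc^k\big(T(z-\lambda)/k\big),\qquad\sinc z=\frac{\sin z}{z}.
\end{equation}
Note that $G_{k,T}(z)=\int e^{it(z-\lambda)}\,d\nu(t)$ for a probability measure $\nu$ on $[-T,T]$.

\begin{lemma}\label{lem:upper}
Let $k\geq2C_0^2T^2$ and $\rho=ek/T\leq\lambda$. Then, for every compact $K$,
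\[
\ell_K(\lambda,\rho)\leq8e^{-k}+8\sup_{|t|\leq T}\|\cos(tP)u_\lambda\|_{M\setminus K}.
\]
\end{lemma}

\begin{proof}
Let $G=G_{k,T}$, $I=I(\lambda,\rho)$ and $w=\one_I(P)G(P)u_\lambda$. From $\sinc x\geq1-x^2/6$ we get $G\geq1/2$ on $I(\lambda,2C_0)\subset I$. So $\|w\|\geq1/4$ by \eqref{eq:mass}. For real $s$ with $|s-\lambda|\geq\rho$, in particular for $s\leq0$, we have $|G(s)|\leq e^{-k}$. Hence $\|w-G^\sharp(P)u_\lambda\|\leq2e^{-k}$. It remains to note that $G^\sharp(P)=2\int e^{-it\lambda}\cos(tP)\,d\nu(t)$.
\end{proof}

\begin{corollary}\label{cor:slow}
If $F\in\PW$ satisfies the condition of Theorem \ref{thm:main}, then $F$ is slowly decreasing.
\end{corollary}

\begin{proof}
Let $K$ contain the $1$-neighborhoods of the supports of all $u_\lambda$, and let $N$ be as in \eqref{eq:main}. Take $T=1$ and $k=\lceil(N+1)\log\lambda\rceil$. By Lemma \ref{lem:upper} and \eqref{eq:speed}, $\ell_K(\lambda,ek)\leq8\lambda^{-N-1}$. So $\sup_{I(\lambda,ek)}|F|\geq\lambda^{-N}/2$ for large $\lambda$, and Lemma \ref{lem:windows}(i) applies.
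\end{proof}

\section{Lower bounds imply surjectivity}\label{sec:suff}

We first prove the sufficiency of \eqref{eq:main} on an arbitrary $M$. We then bound $\ell_K$ from below in the geometric situations of Theorem \ref{thm:dyn}.

\subsection{The general case}

\begin{theorem}\label{thm:suff}
If $F\in\PW$ satisfies the condition of Theorem \ref{thm:main}, then $F(P)$ is surjective on $\cE(M)$.
\end{theorem}

\begin{proof}
Let $F\in\PW_R$. By Corollary \ref{cor:slow}, $F$ is slowly decreasing, and in particular nonzero. We verify \eqref{eq:apriori}. Fix a compact $K$, put $L=K_R$, and let $u\in\cE'(M)$ be supported in $K$, with $v=F(P)u\in L^2$. No constant below depends on $u$.

Choose $N$ and $B$ so that \eqref{eq:main} holds for $L$ and so that, for large $\lambda$,
\[
\max_{D(\lambda,\log\lambda)}|F|\geq\lambda^{-N},\qquad\max_{D(\lambda,25\log\lambda)}(|F|+|F'|)\leq\lambda^B .
\]
Let $\theta$ be given by Lemma \ref{lem:small} for $A=2$. Put $\delta=\lambda^{-q}$, where $q$ is fixed so that
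\begin{equation}\label{eq:delta}
(2\delta)^\theta\lambda^B\leq\tfrac12(2\lambda)^{-N}\quad\text{for large }\lambda .
\end{equation}
Let $\lambda$ be a large integer, $J=[\lambda,\lambda+1]$, and let $V$ be a connected component of $\{z\in\C:|F(z)|<2\delta\}$ which meets $J$.

\smallskip
\emph{Step 1: the size of $V$.} We claim that $V\subset D(\lambda,\log\lambda)$. Otherwise $V$ contains a path in this disc from $J$ to the boundary. Such a path has diameter at least $\frac12\log\lambda$, so Lemma \ref{lem:small} and \eqref{eq:delta} give $|F|<\lambda^{-N}$ on the whole disc, a contradiction.

Now apply Lemma \ref{lem:small} with $Y=V$, $z_0\in V\cap J$ and $r=\diam V\leq2\log\lambda$. We obtain $|F|\leq\frac12(2\lambda)^{-N}$ on $D(z_0,r)$. This disc contains the convex hull $I(\sigma,\rho)$ of $\overline V\cap\R$, where $|\sigma-\lambda|\leq\log\lambda$ and $\rho\leq\log\lambda$. Hence \eqref{eq:main} yields
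\begin{equation}\label{eq:leak}
\ell_L(\sigma,\rho)\geq\tfrac12(2\lambda)^{-N}.
\end{equation}

\smallskip
\emph{Step 2: division.} Fix a smooth $\psi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $|F|=2\delta$ on $\partial V$, the function $\chi_V=\one_V\,\psi(|F|^2/\delta^2)$ belongs to $\cD(V)$. Moreover,
\[
\bar\partial\chi_V=F\,\omega,\qquad\omega=\one_V\,\delta^{-2}\,\psi'(|F|^2/\delta^2)\,\overline{F'}\in\cD(V).
\]
The Cauchy transform $\Phi=(\pi z)^{-1}*\omega$ is smooth and satisfies
\[
\bar\partial\Phi=\omega,\qquad\sup_\C|\Phi|\lesssim\delta^{-2}\lambda^B\log\lambda .
\]
Thus $\Psi=\chi_V-F\Phi$ is entire and $|\Psi|\leq1+|F|\sup|\Phi|$, so that $\Psi^\sharp\in\PW_R$. As $F$ is even and $\chi_V(-s)=0$ for $s\geq0$, we have $\chi_V=\Psi^\sharp+\Phi^\sharp F$ on $[0,\infty)$. Therefore
\[
\chi_V(P)u=\Psi^\sharp(P)u+\Phi^\sharp(P)v .
\]
The left side is an $L^2$ function with spectrum in $I(\sigma,\rho)$. The first term on the right vanishes outside $L$, by \eqref{eq:speed}. Consequently,
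\[
\ell_L(\sigma,\rho)\,\|\chi_V(P)u\|\leq\|\chi_V(P)u\|_{M\setminus L}\leq2\sup|\Phi|\,\|v\|,
\]
and \eqref{eq:leak} gives
\begin{equation}\label{eq:cluster}
\|\chi_V(P)u\|\lesssim\lambda^{N+B+2q+1}\|v\| .
\end{equation}

\smallskip
\emph{Step 3: summation.} By the minimum principle, each $V$ contains a zero of $F$. By Jensen's formula, there are thus $O(\lambda)$ components $V$ which meet $J$. The function $1-\sum_V\chi_V$ takes values in $[0,1]$ and vanishes on $J\cap\{|F|\leq\delta\}$, so it is at most $|F|/\delta$ on $J$. With \eqref{eq:cluster}, we get
\[
\|\one_J(P)u\|\leq\delta^{-1}\|v\|+\sum_V\|\chi_V(P)u\|\lesssim\lambda^{N+B+2q+2}\|v\|
\]
for all integers $\lambda\geq\lambda_0$. Let $s=N+B+2q+3$. Summing over $\lambda$ and bounding the part of $u$ with spectrum in $[0,\lambda_0]$ trivially, we find that $u\in H^{-s}$ and
\[
\|u\|_{(-s)}\lesssim\|F(P)u\|+\|u\|_{(-s-1)} .
\]
The last term can be dropped. Otherwise there are $u_j$ supported in $K$ with $\|u_j\|_{(-s-1)}=1$ and $\|F(P)u_j\|\to0$. They are bounded in $H^{-s}$, so by Rellich's theorem a subsequence converges in $H^{-s-1}$. The limit is a nonzero element of $\cE'(M)$ annihilated by $F(P)$, which contradicts Proposition \ref{prop:support}. This proves \eqref{eq:apriori}.
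\end{proof}

\subsection{Resolvent estimates}
Let $\tau(\lambda)\geq1$. We say that a compact set $K$ has \emph{loss} $\tau$ if, for large $\lambda$,
\begin{equation}\label{eq:res}
\|u\|\lesssim\tau(\lambda)\,\lambda^{-1}\|(\Delta+\lambda^2)u\|\qquad\text{for all }u\in\cD(M)\text{ supported in }K .
\end{equation}

\begin{lemma}\label{lem:cutoff}
Suppose that $K_1$ has loss $\tau$. Then, for large $\lambda$ and all $w\in L^2$ with spectrum in $[0,3\lambda]$,
\begin{equation}\label{eq:cutoff}
\|w\|\lesssim\tau(\lambda)\big(\|(P-\lambda)w\|+\|w\|_{M\setminus K}\big).
\end{equation}
In particular, there is $c>0$ such that $\ell_K(\lambda,c/\tau(\lambda))\geq c/\tau(\lambda)$ for large $\lambda$.
\end{lemma}

\begin{proof}
The function $w$ is smooth. Let $g=(\Delta+\lambda^2)w$, so that $\|g\|\leq4\lambda\|(P-\lambda)w\|$. Take real cutoffs $\psi$, supported in $K_1$ and equal to $1$ near $K$, and $\eta\in\cD(M\setminus K)$, equal to $1$ on $\supp d\psi$. Integrating $\eta^2\overline w\,\Delta w$ by parts gives $\|\eta\nabla w\|\lesssim\|g\|+\lambda\|w\|_{M\setminus K}$. Hence $\|(\Delta+\lambda^2)(\psi w)\|\lesssim\|g\|+\lambda\|w\|_{M\setminus K}$. Applying \eqref{eq:res} to $\psi w$ proves \eqref{eq:cutoff}. If $w$ has spectrum in $I(\lambda,c/\tau(\lambda))$ with $c$ small, the first term on the right of \eqref{eq:cutoff} can be absorbed in the left side.
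\end{proof}

\subsection{Nontrapping manifolds}

\begin{proposition}\label{prop:nontrap}
Let $M$ be nontrapping. For every compact $K$ there is $N$ such that $\ell_K(\lambda,\log\lambda)\geq\lambda^{-N}$ for large $\lambda$. Hence $F(P)$ is surjective for every slowly decreasing $F\in\PW$.
\end{proposition}

\begin{proof}
We first recall why every compact set has loss $1$. If \eqref{eq:res} fails for $\tau=1$, there are unit vectors $u_j$ supported in that set and $h_j\to0$ such that $\|(h_j^2\Delta+1)u_j\|=o(h_j)$. A semiclassical defect measure of this sequence is a compactly supported probability measure on the unit cotangent bundle, invariant under the geodesic flow \cite[Chapter 5]{Zwo12}. Any point of its support generates a bounded geodesic, which is excluded.

Let $w$ have spectrum in $I=I(\lambda,\log\lambda)$, with $\|w\|=1$ and $\|w\|_{M\setminus K}=\varepsilon$. Let $k=\lceil\log\lambda\rceil$ and $G=G_{k,1}$, as in \eqref{eq:G}. On $I$ we have $1\geq G\geq(\sin1)^k\geq\lambda^{-1}$. So the entire function
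\[
W(t)=e^{it(P-\lambda)}G(P)w
\]
satisfies $\|W(0)\|\geq\lambda^{-1}$ and $\|W(t)\|\leq\lambda^{|t|}$ for $t\in\C$.

For $t\in[-1,1]$, let $E_t(z)=e^{it(z-\lambda)}G(z)$. Then $E_t^\sharp\in\PW_2$ and $|E_t^\sharp|\leq2$ on $\R$. By \eqref{eq:speed}, $E_t^\sharp(P)(\one_Kw)$ vanishes outside $K_2$. Also $|E_t(-s)|\leq(k/\lambda)^k$ for $s\geq0$. It follows that
\[
\|W(t)\|_{M\setminus K_2}\leq\varepsilon_1:=2\varepsilon+(k/\lambda)^k,\qquad-1\leq t\leq1 .
\]
Let $T\geq1$ be a constant, to be fixed below. Apply Lemma \ref{lem:small} with $Y=[-1,1]$ and $r=A=T$ to the functions $\langle W(t),\phi\rangle$, where $\phi$ is a unit vector of $L^2(M\setminus K_2)$. We obtain $\theta=\theta(T)$ such that
\begin{equation}\label{eq:long}
\|W(t)\|_{M\setminus K_2}\leq\varepsilon_1^\theta\lambda^{12T},\qquad-T\leq t\leq T .
\end{equation}

We conclude with the passage from resolvent estimates to observability, in the manner of \cite{BZ04}. Fix $0\leq\beta\in\cD((-1,1))$ with integral $1$, and let $\widehat\beta(s)=\int\beta(t)e^{its}\,dt$. For $\sigma\in I'=I(\lambda,\log\lambda+1)$, put
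\[
w_\sigma=\widehat\beta\big(T(P-\sigma)\big)W(0)=\int\beta(t)\,e^{iTt(\lambda-\sigma)}\,W(Tt)\,dt .
\]
By \eqref{eq:cutoff}, applied to the set $K_2$ at the frequency $\sigma$, and by \eqref{eq:long},
\[
\|w_\sigma\|^2\leq C\|(P-\sigma)w_\sigma\|^2+C\varepsilon_1^{2\theta}\lambda^{24T},
\]
with $C$ independent of $T$. Integrating over $\sigma\in I'$ and using the spectral theorem, we get
\[
\frac{c_1}{T}\|W(0)\|^2\leq\frac{Cc_2}{T^3}\|W(0)\|^2+C|I'|\,\varepsilon_1^{2\theta}\lambda^{24T},
\]
where $c_1=\int_{-1}^1|\widehat\beta(s)|^2ds$ and $c_2=\int_\R s^2|\widehat\beta(s)|^2ds$. Fix $T$ with $T^2\geq2Cc_2/c_1$. Then $\varepsilon_1$ is bounded below by a fixed power of $\lambda$. So is $\varepsilon$, since $(k/\lambda)^k=O(\lambda^{-\infty})$.

Finally, if $F$ is slowly decreasing, then \eqref{eq:main} holds because of its first term when $\rho\geq\log\lambda$, and because of its second term when $\rho\leq\log\lambda$. So Theorem \ref{thm:suff} applies.
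\end{proof}

\subsection{Negatively curved surfaces}

\begin{proposition}\label{prop:log}
Suppose that every compact subset of $M$ has loss $(\log\lambda)^p$, for some $p\geq0$ depending on the subset. Then $F(P)$ is surjective for every very slowly decreasing $F\in\PW$.
\end{proposition}

\begin{proof}
Let $K_1$ have loss $(\log\lambda)^p$. For $\rho\leq(\log\lambda)^{-p-1}$, the bound \eqref{eq:main} follows from Lemma \ref{lem:cutoff}. For larger $\rho$, it follows from Lemma \ref{lem:windows}(ii). Now apply Theorem \ref{thm:suff}.
\end{proof}

This holds in any dimension. To verify its hypothesis on surfaces, we use the following special case of \cite[Theorem 2]{DJN22}.

\begin{theorem}[\cite{DJN22}]\label{thm:DJN}
Let $\Sigma'$ be a closed connected surface of negative curvature, and let $U\subset\Sigma'$ be open and nonempty. Then, for large $\lambda$ and all smooth $u$ on $\Sigma'$,
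\[
\|u\|_{\Sigma'}\lesssim\|u\|_U+\lambda^{-1}\log\lambda\;\|(\Delta+\lambda^2)u\|_{\Sigma'} .
\]
\end{theorem}

\begin{lemma}\label{lem:surface}
If $M$ is a surface of negative curvature, then every compact $K\subset M$ has loss $\log\lambda$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset M$ be a compact connected surface with smooth boundary which contains $K$ in its interior. We embed $\Sigma$ isometrically in a closed surface $\Sigma'$ of negative curvature. The lemma then follows from Theorem \ref{thm:DJN} with $U=\Sigma'\setminus\Sigma$. The construction is a simple variant of the one in \cite{CEG23}.

Near each boundary circle, the metric is $dr^2+f(r,\vartheta)^2d\vartheta^2$, where $|r|<2\epsilon$, $\vartheta\in\R/\mathbb Z$, $f>0$, and $\Sigma$ is given by $r\leq0$. Negative curvature means that $\partial_r^2f>0$. Let $f_1(r)=2\pi\alpha^{-1}\sinh(\alpha r+1)$, with $\alpha$ so large that $f_1<f$ at $r=0$ and $f_1>f$ at $r=\epsilon$.

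Let $m(x,y)$ be the convolution of $\max(x,y)$ with an even nonnegative mollifier of small support. This function is smooth and convex, its first partial derivatives are nonnegative with sum $1$, and $m\geq\max$, with equality away from a thin neighborhood of the diagonal. Hence, on $0\leq r\leq\epsilon$, the function $f_2=m(f,f_1)$ satisfies $f_2>0$ and $\partial_r^2f_2>0$. It equals $f$ near $r=0$ and $f_1$ near $r=\epsilon$. We attach to $\Sigma$ the collar $0\leq r\leq\epsilon$ with the negatively curved metric $dr^2+f_2^2\,d\vartheta^2$.

Near $r=\epsilon$, this is the metric of constant curvature $-\alpha^2$ in polar coordinates with radius $r+1/\alpha$. Closed surfaces of curvature $-\alpha^2$ can contain arbitrarily large embedded discs, as one sees from regular $4g$-gons with $g$ large. Take one with an embedded disc of radius $2\epsilon+1/\alpha$, remove the concentric disc of radius $\epsilon+1/\alpha$, and glue the rest to the collar. Doing this for every boundary circle gives $\Sigma'$.
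\end{proof}

\section{Surjectivity implies lower bounds}\label{sec:nec}

We now turn to the converse implications, and complete the proofs of the results of Section \ref{sec:intro}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency is Theorem \ref{thm:suff}. Suppose that $F(P)$ is surjective, and fix a compact $K$. Choose $k$ such that $a^kF$ is bounded on $\R$. Let $\lambda\geq1$ and $\rho\leq\lambda$, and let $w$ have spectrum in $I=I(\lambda,\rho)$, with $\|w\|=1$ and $\|w\|_{M\setminus K}=\varepsilon$. The function
\[
u=a(P)^k(\one_Kw)=a(P)^kw-a(P)^k(\one_{M\setminus K}w)
\]
is supported in $K_k$. Let $N$ be the exponent in \eqref{eq:apriori} for this set. By \eqref{eq:a},
\[
\|F(P)u\|\lesssim\sup_I|F|+\varepsilon,\qquad\lambda^{-N-2k}\lesssim\|u\|_{(-N)}+\varepsilon .
\]
So \eqref{eq:apriori} gives $\lambda^{-N-2k}\lesssim\sup_I|F|+\varepsilon$. Taking the infimum over $w$ proves \eqref{eq:main}.
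\end{proof}

On a trapping manifold, the waves issued from \eqref{eq:beam} remain in a compact set for a logarithmically long time. This is a standard consequence of Egorov's theorem, which we obtain by iterating the result for bounded times, as in \cite{DG14}.

\begin{lemma}\label{lem:egorov}
Let $\gamma$ be a geodesic with bounded image, let $K$ be the closed $1$-neighborhood of this image, and let $u_\lambda$ be as in \eqref{eq:beam}. There is $c>0$ such that
\[
\sup_{|t|\leq c\log\lambda}\|\cos(tP)u_\lambda\|_{M\setminus K}=O(\lambda^{-\infty}).
\]
\end{lemma}

\begin{proof}
Embed a neighborhood of $K$ isometrically in a closed $n$-manifold $M'$, and let $P'$ be the corresponding operator. Put $h=1/\lambda$ and $U(t)=e^{-itP'}$, and let $g^t$ be the Hamiltonian flow of $|\xi|$ on $T^*M'\setminus0$. We use symbols supported in a fixed compact subset of $T^*M'\setminus0$ which are bounded in the class $S_{1/4}$, that is, $|\partial^\alpha b|\leq C_\alpha h^{-|\alpha|/4}$. For such symbols, Egorov's theorem and the symbolic calculus give the following; see \cite[Chapters 4, 11, 14]{Zwo12} and \cite[Section 3]{DG14}. If $|t|\leq1$ and $b'=1$ near $g^t(\supp b)$, then
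\begin{equation}\label{eq:egorov}
\big\|(1-\mathrm{Op}_h(b'))\,U(t)\,\mathrm{Op}_h(b)\big\|_{L^2\to L^2}=O(h^\infty),
\end{equation}
with constants which depend on the symbols only through the $C_\alpha$.

Let $\Lambda\subset S^*M'$ be the closure of the orbit defined by $\gamma$, and let $\Lambda_r$ be its $r$-neighborhood for a fixed Riemannian metric on $T^*M'$. As $\Lambda$ is compact and invariant, there is $A\geq2$ such that $g^t(\Lambda_{2r})\subset\Lambda_{Ar/2}$ for $|t|\leq1$ and small $r$. Put $r_j=C_1A^jh^{1/4}$, with $C_1$ a large constant. Choose $c$ so that $r_j\leq h^{1/8}$ for $0\leq j\leq c\log\lambda+1$ and large $\lambda$. For these $j$, take cutoffs $b_j$ equal to $1$ on $\Lambda_{r_j}$, supported in $\Lambda_{2r_j}$, and uniformly bounded in $S_{1/4}$. Let $B_j=\mathrm{Op}_h(b_j)$.

In the coordinates of \eqref{eq:beam}, $u_\lambda$ is supported in $|x'|\lesssim h^{1/4}$, and its semiclassical Fourier transform has norm $O(h^\infty)$ outside $|\xi-dx_1|\leq h^{1/4}$. Hence $\|(1-B_0)u_\lambda\|=O(h^\infty)$. By \eqref{eq:egorov}, for $0\leq t\leq1$ and uniformly in $j$,
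\[
\|(1-B_{j+1})U(\pm(j+t))u_\lambda\|\leq C\|(1-B_j)U(\pm j)u_\lambda\|+O(h^\infty).
\]
Since $C^j$ is at most a fixed power of $\lambda$, all these norms are $O(h^\infty)$. It follows that, for $|t|\leq c\log\lambda$, the function $\cos(tP')u_\lambda$ is $O(h^\infty)$ in $L^2$ outside any fixed neighborhood of $\overline{\gamma(\R)}$. The same is true in $H^1$, by interpolation with the bound $O(\lambda^2)$ in $H^2$.

Let $\psi\in\cD(M)$ be supported in $K$ and equal to $1$ near $\overline{\gamma(\R)}$. Then $\psi\cos(tP')u_\lambda$ has Cauchy data $(u_\lambda,0)$ and solves the wave equation on $M$ up to an error $O(h^\infty)$ in $L^2$. By Duhamel's formula, it differs from $\cos(tP)u_\lambda$ by $O(h^\infty)$ for $|t|\leq c\log\lambda$.
\end{proof}

\begin{proposition}\label{prop:trap}
If $M$ is trapping and $F(P)$ is surjective on $\cE(M)$, then $F$ is very slowly decreasing.
\end{proposition}

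\begin{proof}
Take $K$ as in Lemma \ref{lem:egorov}, and apply Lemma \ref{lem:upper} with $T=(\log\lambda)^{1/2}$ and $k=\lceil(\log\lambda)^{5/4}\rceil$. For large $\lambda$ we have $k\geq2C_0^2T^2$ and $ek/T\leq(\log\lambda)^{4/5}$, while $e^{-k}=O(\lambda^{-\infty})$. Hence
\[
\ell_K\big(\lambda,(\log\lambda)^{4/5}\big)=O(\lambda^{-\infty}).
\]
By Theorem \ref{thm:main}, $F$ satisfies $S((\log\lambda)^{4/5})$. We conclude by Lemma \ref{lem:windows}(ii).
\end{proof}

It is known that the two notions of Definition \ref{def:slow} differ; see \cite{Gru79} and the references there. We include a short construction, since we need an even example.

\begin{lemma}\label{lem:example}
Some $F\in\PW_1$ is slowly decreasing but not very slowly decreasing.
\end{lemma}

\begin{proof}
Let $E$ be the square of the Fourier transform of an even smooth probability density supported in $[-1/2,1/2]$. Then $E\in\PW_1$ decreases rapidly on $\R$, $E(0)=1$, and $0\leq E<1$ on $\R\setminus\{0\}$. The functions $B_j(z)=1-(1-E(z/j))^j$, $j\geq1$, lie in $\PW_1$ and satisfy $0\leq B_j(s)\leq\min\{1,jE(s/j)\}$ on $\R$. Put
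\[
F(z)=1-\sum_{j\geq1}\big(B_j(z-e^j)+B_j(z+e^j)\big).
\]
Let $s$ be large, and let $j$ be an integer nearest to $\log s$. Then $|s-e^i|\gtrsim\max\{s,e^i\}$ for $i\neq j$, and $s+e^i\geq\max\{s,e^i\}$ for all $i$. The rapid decrease of $E$ gives
\[
F(s)=\big(1-E((s-e^j)/j)\big)^j+O(s^{-\infty}).
\]
The same estimates show that the partial sums are uniformly bounded on $\R$. By the Phragm\'en--Lindel\"of theorem they are uniformly $O(e^{|\im z|})$, so the series converges on $\C$ and $F\in\PW_1$.

On $I(e^j,1)$ we have $|F(s)|\leq(C/j)^j+O(s^{-\infty})=O(s^{-\infty})$, so $S(1)$ fails. If $|s-e^j|\geq j$, then $F(s)\geq c^j-O(s^{-\infty})\geq s^{-N}$ for a fixed $N$. For large $\lambda$, one of the points $s=\lambda$ and $s=\lambda+3\log\lambda$ has this property. So $F$ satisfies $S(3\log\lambda)$, and it is slowly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn} and Corollary \ref{cor:NA}]
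In part (a) of the theorem, sufficiency is Proposition \ref{prop:nontrap}, and necessity follows from Theorem \ref{thm:main} and Corollary \ref{cor:slow}. Part (b) is Proposition \ref{prop:trap}. Part (c) follows from (b), Proposition \ref{prop:log} and Lemma \ref{lem:surface}. The last assertion follows from (a), (b) and Lemma \ref{lem:example}.

The corollary follows by Proposition \ref{prop:NA}, since every element of $\PW$ is a spherical transform. In its part (b), the group $\Gamma$ contains a hyperbolic element, so $M$ has a closed geodesic.
\end{proof}

\section{Mean value operators}\label{sec:mean}

Let $X$ be a harmonic $NA$ group of dimension $n\geq2$, and let $\sigma_t$ be the normalized surface measure on the sphere of radius $t>0$ about the identity. Its spherical transform is $\varphi_\lambda(t)$. By Proposition \ref{prop:NA}, the mean value operator $\mathcal M_tf=f*\sigma_t$ acts on every quotient manifold of $X$ as $F_t(P)$, where
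\[
F_t(z)=\varphi_{\sqrt{z^2-Q^2/4}}(t).
\]
On $X$ itself, its surjectivity was proved in \cite{CGK17} for rank one symmetric spaces, and in \cite{Pap24} for $\mathfrak v$-radial functions.

\begin{theorem}\label{thm:mean}
Let $M=\Gamma\backslash X$ be a noncompact quotient manifold.
\begin{itemize}
\item[(a)] If $M$ is nontrapping, for instance if $M=X$, or if $M$ is a hyperbolic surface, then $\mathcal M_t$ is surjective on $\cE(M)$ for every $t>0$.
\item[(b)] In all cases, the set of $t>0$ for which $\mathcal M_t$ is not surjective on $\cE(M)$ has Hausdorff dimension zero.
\end{itemize}
\end{theorem}

Part (b) rests on the fact that strong concentration can occur only near few frequencies. For this principle in scattering theory, see \cite{LSW21}.

\begin{proof}
Let $\kappa=(n-1)/2$. Koornwinder's formula \cite[(5.57), (5.60)]{Koo84} has the form
\[
\varphi_\lambda(t)=\int_{-1}^1e^{i\lambda tx}(1-x^2)^{\kappa-1}b(t,x)\,dx,
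\]
where $b$ is real, smooth on $(0,\infty)\times[-1,1]$ and even in $x$, with $b(t,1)>0$. Apply the endpoint expansion of Fourier integrals to this integral and to its first derivatives, and use $\sqrt{s^2-Q^2/4}=s+O(1/s)$. As $s\to+\infty$, uniformly for $t$ in a compact interval $[t_0,t_1]\subset(0,\infty)$, we obtain
\begin{align*}
s^\kappa F_t(s)&=c(t)\cos(st-\kappa\pi/2)+O(1/s),\\
s^\kappa\partial_sF_t(s)&=-t\,c(t)\sin(st-\kappa\pi/2)+O(1/s),\\
s^{\kappa-1}\partial_tF_t(s)&=-c(t)\sin(st-\kappa\pi/2)+O(1/s),
\end{align*}
with $c$ positive and continuous. The sine and the cosine are not small simultaneously. So the first two formulas give, for large $\lambda$,
\begin{equation}\label{eq:simple}
\sup_{I(\lambda,\rho)}|F_t|\gtrsim\lambda^{-\kappa}\min\{\rho,1\}.
\end{equation}
Likewise, the first and third formulas show that, for large $s$ and small $\eta$, the set
\begin{equation}\label{eq:radii}
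\{t\in[t_0,t_1]:\ |F_t(s)|\leq\eta\,s^{-\kappa}\}
\end{equation}
is covered by $O(s)$ intervals of length $O(\eta/s)$.

By \eqref{eq:simple}, $F_t$ is very slowly decreasing. So (a) follows from Theorem \ref{thm:dyn}.

For (b), fix a compact $K$, and let $Z$ be the set of $t\in[t_0,t_1]$ such that $F_t$ satisfies \eqref{eq:main} on $K$ for no exponent. By Theorem \ref{thm:main}, the exceptional set is a countable union of such sets, so it suffices to show that $Z$ has dimension zero. Fix a large integer $N$. For $L=2^p$ with $p$ a large integer, let
\[
\Sigma_L=\big\{\sigma\in L^{-N}\mathbb Z\cap[L/4,2L]:\ \ell_K(\sigma,2L^{-N})<1/2\big\}.
\]

We claim that $\#\Sigma_L\lesssim L^{4n}$. Split $\Sigma_L$ into five classes, in each of which the intervals $I(\sigma,2L^{-N})$ are disjoint. Each class yields an orthonormal family $(w_\sigma)$ with spectrum in $[0,3L]$ and $\|w_\sigma\|_K^2\geq3/4$. By the local Sobolev embedding, $\sup_K|w|\lesssim L^{2n}\|w\|$ for every $w$ with spectrum in $[0,3L]$. Bessel's inequality gives $\sum_\sigma|w_\sigma(x)|^2\lesssim L^{4n}$ for $x\in K$, and integration over $K$ proves the claim.

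Let $t\in Z$. For every $q$ there are $\lambda\geq q$ and $\rho\leq\lambda$ such that
\[
\sup_{I(\lambda,\rho)}|F_t|+\ell_K(\lambda,\rho)<\lambda^{-q}.
\]
Choose $L=2^p$ with $L/2<\lambda\leq L$, and $\sigma\in L^{-N}\mathbb Z$ with $|\sigma-\lambda|\leq L^{-N}$. If $q$ is large, then \eqref{eq:simple} forces $\rho\leq L^{-N}$. Thus $I(\lambda,\rho)\subset I(\sigma,2L^{-N})$, and $\sigma\in\Sigma_L$. The bound on $\partial_sF_t$ also gives $|F_t(\sigma)|\lesssim L^{-N}\sigma^{-\kappa}$.

Hence, for infinitely many dyadic $L$, the point $t$ lies in one of the sets \eqref{eq:radii} with $s\in\Sigma_L$ and $\eta=CL^{-N}$. For each $L$, these sets are covered by $O(L^{4n+1})$ intervals of length $O(L^{-N})$. So $Z$ has Hausdorff dimension at most $(4n+1)/N$, and $N$ is arbitrary.
\end{proof}

\begin{remark}
We do not claim that exceptional radii occur on any $\Gamma\backslash X$. However, the proof of (b) applies, with $\kappa=0$, to the operators $\cos(tP)$ on an arbitrary $M$, and for these one can say exactly when exceptional values exist.

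If every compact set has loss $\lambda^p$ for some $p$, then $\cos(tP)$ is surjective for all $t>0$, by Lemma \ref{lem:cutoff}, \eqref{eq:simple} and Theorem \ref{thm:main}. Otherwise there are $\lambda_j\to\infty$ and unit vectors $u_j$, supported in one compact set, with $\|(P-\lambda_j)u_j\|\leq\lambda_j^{-j}$. Then
\[
\|\cos(tP)u_j\|\leq|\cos t\lambda_j|+t\lambda_j^{-j},\qquad\|u_j\|_{(-N)}\gtrsim\lambda_j^{-N}.
\]
So \eqref{eq:apriori} fails whenever $|\cos t\lambda_j|<\lambda_j^{-j}$ for infinitely many $j$. In this case the exceptional set, although of dimension zero, contains a dense $G_\delta$ subset of $(0,\infty)$.
\end{remark}

\end{document}
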